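\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\XA}{\mathcal{X}_A}
\newcommand{\DA}{\overline{D(A)}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Pathwise Skorokhod Map for Arbitrary Maximal Monotone Operators, and Equations in Hilbert Spaces with Sub-Gaussian and Fractional Noise}
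\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To each maximal monotone operator $A$ on a Hilbert space $H$ we attach a Banach space $\XA$ of continuous paths on which the Skorokhod problem
\[
du(t)+Au(t)\,dt\ni dM(t),\qquad u(0)=u_0,
\]
has a locally $\frac12$-H\"older solution map. No interiority, coercivity or growth condition is imposed. The norm of $\XA$ satisfies the Burkholder--Davis--Gundy inequalities with constants independent of $A$, and $\XA$ contains almost every path of every continuous semimartingale and of every sub-Gaussian noise. For such noises $M$, adapted, and for Lipschitz $f$ and $B$, we solve
\[
du(t)+Au(t)\,dt\ni f(t,u(t))\,dt+B(t,u(t))\,dW(t)+dM(t).
\]
For Gaussian noise with stationary increments the sub-Gaussian condition is also necessary. In particular, fractional Brownian motion is almost surely admissible for each fixed operator exactly when its Hurst index is at least $1/2$. For a scalar path to be admissible for all operators at once, the threshold is $2/3$.
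\end{abstract}

\noindent\textbf{AMS Classification subjects:} 60H15, 47H05, 34G25, 60G22.

\medskip
{\small\noindent\textbf{CONTENTS}\\
1. Introduction\\
2. Deterministic evolution equations: preliminaries; generalized solutions; two examples\\
3. Stochastic evolution equations: preliminaries; additive noise; state-dependent diffusion\\
4. Optimality: Gaussian noise with stationary increments; fractional Brownian motion}

\section{Introduction}

Obstacle problems, singular diffusions and wave equations perturbed by noise can all be written as
\begin{equation}\label{sde}
du+Au\,dt\ni f(t,u)\,dt+B(t,u)\,dW+dM,\qquad u(0)=u_0 .
\end{equation}
Here $A$ is maximal monotone on a Hilbert space $H$, the coefficients are Lipschitz in $u$, $W$ is a Wiener process and $M$ is a further continuous noise. One would like to solve \eqref{sde} by applying a continuous deterministic map to the path of the right-hand side. This map should be the solution map of the Skorokhod problem
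\begin{equation}\label{sk}
du+Au\,dt\ni dM,\qquad u(0)=u_0 .
\end{equation}

C\'epa \cite{Ce} solved \eqref{sk} in finite dimension when $D(A)$ has interior points. R\u{a}\c{s}canu \cite{Ra} treated Hilbert spaces, assuming that for a Banach space $X\subset H$ there are $h_0\in H$ and $r_0,a_1,a_2>0$ with
\begin{equation}\label{H1}
r_0\|y\|_{X^*}\le (y,x-h_0)+a_1|x|^2+a_2\qquad\text{for all }[x,y]\in A. \tag{H$_1$}
\end{equation}
He solved \eqref{sk} for $M\in C([0,T];X)$. Martingales with values in $H$ are in general outside this space; he reached them by a second, probabilistic, passage to the limit, and then solved \eqref{sde} with $M=0$. Parabolic variational inequalities are treated in \cite{BR}, and c\`adl\`ag inputs, for domains with interior points, in \cite{MRST}. Gess and T\"olle \cite{GT} allow general additive noise, including fractional Brownian motion, under growth and weak coercivity conditions on $A$ and spatial regularity of the noise. Garrido, P\'erez-Aros and Staudigl \cite{GPS} recently removed the interior condition for Brownian equations in finite dimension.

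We assume nothing about $A$ beyond maximal monotonicity, and we leave the class of semimartingales. The starting point is that the work done by the input in \eqref{sk}, symmetrized under $M\mapsto-M$, is equivalent to a convex function of $M$. It therefore defines a Banach space $\XA$ of inputs, although the equation is nonlinear. We prove the following.
\begin{itemize}
\item Problem \eqref{sk} is well posed on $\XA$, and $\XA$ is the largest Banach space of inputs to which the solution and the work extend by continuity (Theorem \ref{main}). Under \eqref{H1} it contains the inputs of \cite{Ra}.
\item The space $\XA$ carries every continuous semimartingale (Theorem \ref{bdg}) and every sub-Gaussian noise (Theorem \ref{subg}). The second class is defined without any filtration. So the solution is a continuous function of the noise path, and \eqref{sde} is well posed (Theorem \ref{ito}).
\item For Gaussian noise with stationary increments, the sub-Gaussian condition is necessary as well as sufficient (Theorem \ref{gauss}).
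\item The exceptional null set depends on $A$ in general. For scalar fractional Brownian motion of index $h$, it can be chosen independent of $A$ if $h>2/3$ and cannot if $h<2/3$ (Theorem \ref{fbm}). We do not decide this question at $h=2/3$.
\end{itemize}

The norm of $\XA$ is modelled on the Luxemburg norm of an Orlicz space. The scheme of combining a deterministic continuity theorem with a Burkholder--Davis--Gundy inequality in the same norm is familiar from rough paths \cite{FV}; here no iterated integrals are needed.

Section 2 is deterministic. Section 3 contains the stochastic existence results, and Section 4 examines their optimality.

\section{Deterministic evolution equations}

\subsection{Preliminaries}

\textbf{A.} Let $H$ be a real separable Hilbert space. Let $\cC$ be the space of continuous $M:[0,T]\to H$ with $M(0)=0$, normed by $\|M\|_\infty$. Let $\cV$ be its subspace of absolutely continuous paths, normed by $\|M\|_\cV=\int_0^T|M'|$. Put
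\[
\tau_rM(t)=M((t-r)^+),\qquad M^\delta=\frac1\delta\int_0^\delta\tau_rM\,dr .
\]
The map $M\mapsto M^\delta$ is bounded from $\cC$ to $\cV$, because $(M^\delta)'=(M-\tau_\delta M)/\delta$. We write $\Pi_nM$ for the polygonal interpolation of $M$ at the points $kT/n$.

\medskip\noindent\textbf{B.} Let $A$ be maximal monotone on $H$. We always assume $0\in A0$. This is no restriction: choose $[x_0,y_0]\in A$ and replace $A,u,M$ by $A(\cdot+x_0)-y_0$, $u-x_0$, $M-ty_0$.

For $Z=(x,M)\in H\times\cV$, let $S(Z)$ be the weak solution of $u'+Au\ni M'$ starting from the projection of $x$ onto $\DA$. We use the following facts from \cite[Chapter III]{Br}. If $Z'=(y,N)$, $u=S(Z)$ and $v=S(Z')$, then for $s\le t$
\begin{align}
|u(t)-v(t)|&\le|u(s)-v(s)|+\int_s^t|M'-N'|,\label{L1}\\
|u(t)-v(t)|^2&\le d_t(Z,Z'):=|x-y|^2+2\int_0^t(u-v,dM-dN).\label{L2}
\end{align}
We call $Z$ \emph{regular} if $x\in D(A)$ and $M$ is of class $C^2$. Then $u$ is Lipschitz and $M'-u'\in Au$ a.e. If $x\in\DA$ and $M\in\cV$, the solutions for the Yosida approximations of $A$ converge uniformly to $S(Z)$.

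The \emph{work} of the input is the function $I(Z)(t)=\int_0^t(S(Z),dM)$. Since $S(0,0)=0$, we have
\begin{equation}\label{work}
\tfrac12|S(0,M)(t)|^2\le I(0,M)(t)\le\tfrac12\|M\|_\cV^2 .
\end{equation}

\noindent\textbf{C.} The linear structure of our input space comes from the next lemma.

\begin{lemma}\label{alg}
Let $F$ map a real vector space into its algebraic dual, and suppose that $d(a,b):=\langle Fa-Fb,a-b\rangle\ge0$ for all $a,b$. Put $q(a)=d(a,-a)$. Then:
\begin{enumerate}
\item[(i)] $d(a,a+\theta b)\le\theta\,d(a,a+b)$ and $q(\theta a)\le\theta q(a)$ for $0\le\theta\le1$;
\item[(ii)] $d(a,b)\le q(a)+q(b)$;
\item[(iii)] $q\big(\frac12\sum\lambda_ia_i\big)\le\frac32\sum\lambda_iq(a_i)$ for every finite convex combination.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $s\mapsto\langle F(a+sb),b\rangle$ is nondecreasing. Part (ii) follows from the identity
\[
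d(a,b)+d(b,-a)+d(-a,-b)+d(-b,a)=q(a)+q(b).
\]
For (iii), the map $Ga=2(Fa-F(-a))$ is odd and monotone, and $q(a)=\langle Ga,a\rangle$. Put $a=\sum\lambda_ia_i$, $g=\sum\lambda_iGa_i$ and $s=\sum\lambda_iq(a_i)$. Monotonicity between $a_i$ and $-a_j$, and between $a_i$ and $a/2$, gives
\begin{align*}
0&\le\sum_{i,j}\lambda_i\lambda_j\langle Ga_i+Ga_j,a_i+a_j\rangle=2s+2\langle g,a\rangle,\\
0&\le\sum_i\lambda_i\langle Ga_i-G(a/2),a_i-a/2\rangle=s-\tfrac12\langle g,a\rangle-q(a/2).
\end{align*}
Hence $q(a/2)\le\frac32s$.
\end{proof}

\subsection{Generalized deterministic solutions}

By \eqref{L2}, Lemma \ref{alg} applies to each $d_t$ on $H\times\cV$, with $\langle FZ,(y,N)\rangle=(x,y)+2\int_0^t(S(Z),dN)$. Its inequalities survive taking the supremum over $t$. Define the \emph{energy} by $\cE(Z)=\sup_td_t(Z,-Z)$. In particular $\cE(x,0)=4|x|^2$ and
\begin{equation}\label{en}
\cE(M):=\cE(0,M)=4\sup_{t\le T}\big[I(0,M)(t)+I(0,-M)(t)\big].
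\end{equation}
Let $\nu$ be the Minkowski functional of the convex hull of the symmetric set
\[
\{M\in\cV:\ \cE(M)\le1,\ \|M\|_\infty\le1\}.
\]
By \eqref{work}, $\nu$ is a norm with $\|\cdot\|_\infty\le\nu\le2\|\cdot\|_\cV$. Moreover
\begin{equation}\label{ball}
\nu(M)\le\max\{1,\cE(M),\|M\|_\infty\},\qquad\quad \nu(M)<\tfrac13\ \Longrightarrow\ \cE(M)\le1 .
\end{equation}
The first statement follows from Lemma \ref{alg}(i). For the second, $3M$ lies in the convex hull, so $\cE(\frac32M)\le\frac32$ by (iii), and (i) concludes. Finally put
\[
\|M\|_A=\sup_{\delta>0}\nu(M^\delta)\quad(M\in\cC),\qquad
\XA=\big\{M\in\cC:\ \lim_{\delta\to0}\|M-M^\delta\|_A=0\big\}.
\]

\begin{proposition}\label{space}
The function $\|\cdot\|_A:\cC\to[0,\infty]$ is lower semicontinuous, dominates $\|\cdot\|_\infty$ and equals $\nu$ on $\cV$. With this norm, $\XA$ is a separable Banach space in which $\cV$ is dense, and $(\tau_r)$ is a strongly continuous contraction semigroup on $\XA$.
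\end{proposition}

\begin{proof}
A supremum of continuous seminorms is lower semicontinuous, and $\|M\|_\infty=\lim\|M^\delta\|_\infty\le\|M\|_A$. Let $M\in\cV$. Since $0\in A0$, we have $S(0,\tau_rM)=\tau_rS(0,M)$. So $\tau_r$ does not increase $\cE$, nor therefore $\nu$. As $r\mapsto\tau_rM$ is continuous in $\cV$, we get $\nu(M^\delta)\le\nu(M)$ and $\nu(M-M^\delta)\to0$. Thus $\|M\|_A=\nu(M)$ and $\cV\subset\XA$.

On all of $\cC$ we now have $\|M^\delta\|_A\le\|M\|_A$. Hence $\XA$ is exactly the closure of $\cV$ for $\|\cdot\|_A$. A Cauchy sequence converges uniformly, and then in $\|\cdot\|_A$ by lower semicontinuity. Separability and the assertion on $\tau_r$ follow by density.
\end{proof}

Consequently, for $M\in\XA$ and any probability density $\rho$ with compact support in $[0,\infty)$,
\begin{equation}\label{moll}
\int\rho(r)\,\tau_{\delta r}M\,dr\longrightarrow M\quad\text{in }\XA\text{ as }\delta\to0 .
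\end{equation}
We norm $H\times\XA$ by $\|(x,M)\|=|x|+\|M\|_A$.

\begin{definition}
A pair $(u,\eta)$ of continuous functions is a \emph{generalized solution} of \eqref{sk} if $u+\eta=u_0+M$ and there are regular data $(x_n,M_n)$ such that $x_n\to u_0$, $\|M_n-M\|_A\to0$ and $S(x_n,M_n)\to u$ uniformly.
\end{definition}

\begin{theorem}\label{main}
Let $A$ be any maximal monotone operator, $u_0\in\DA$ and $M\in\XA$. Then \eqref{sk} has a unique generalized solution, written $u=S(u_0,M)$. Moreover:

$c_1)$ The map $S:\DA\times\XA\to C([0,T];H)$ is $\frac12$-H\"older on every ball of radius $1/100$. In particular $u=\lim_{\delta\to0}S(u_0,M^\delta)$ uniformly, so $u|_{[0,t]}$ depends only on $u_0$ and $M|_{[0,t]}$. For $V\in\cV$,
\begin{equation}\label{lip}
\|S(x,M+V)-S(y,M)\|_\infty\le|x-y|+\|V\|_\cV .
\end{equation}

$c_2)$ The work extends to a continuous map $I:\DA\times\XA\to C([0,T];\R)$. The function $\Lambda=I(u_0,M)+\frac12|u_0|^2-\frac12|u|^2$, which stands for $\int_0^\cdot(u,d\eta)$, satisfies
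\begin{equation}\label{vi}
\Lambda(t)-\Lambda(s)-(x,\eta(t)-\eta(s))-\int_s^t(u-x,y)\,dr\ge0
\qquad([x,y]\in A,\ s\le t).
\end{equation}

$c_3)$ Let $\mathcal Y$ be a Banach space continuously embedded in $\cC$, with a dense subspace $\mathcal Y_0\subset\cV$. If $\|I(0,M)\|_\infty$ is bounded for $M\in\mathcal Y_0$ in some neighbourhood of $0$ in $\mathcal Y$, then $\mathcal Y\subset\XA$ continuously.
\end{theorem}

\begin{proof}
Fix $Z_0\in H\times\cV$, and let $(y,N)\in H\times\cV$ have norm less than $1/18$. Apply Lemma \ref{alg}(iii), with equal weights, to $6Z_0$, $(6y,0)$ and $(0,6N)$. By \eqref{ball},
\[
\cE(Z_0+(y,N))\le\tfrac12\big(\cE(6Z_0)+144|y|^2+\cE(6N)\big)\le\tfrac12\cE(6Z_0)+1 .
\]
Let $Z\ne Z'$ in $H\times\cV$ be at distance less than $1/72$ from $Z_0$. Put $\theta=36\|Z-Z'\|<1$ and $Z''=Z+(Z'-Z)/\theta$. Then $\|Z''-Z_0\|<1/18$. Parts (i) and (ii) of the lemma give $d_t(Z,Z')\le\theta(\cE(Z)+\cE(Z''))$. Hence
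\begin{equation}\label{hold}
\|S(Z)-S(Z')\|_\infty^2\le\sup_td_t(Z,Z')\le36\big(\cE(6Z_0)+2\big)\|Z-Z'\| .
\end{equation}
Regular data are dense in $\DA\times\XA$, so every ball of radius $1/100$ lies in a ball of radius $1/72$ about some $Z_0$. This proves existence, uniqueness and H\"older continuity. Inequality \eqref{lip} follows from \eqref{L1} in the limit.

For $c_2)$, let $Z_n=(x_n,M_n)\in\DA\times\cV$ converge to $Z$ in $H\times\XA$. For regular $\bar Z=(\bar x,\bar M)$,
\[
I(Z_n)(t)=\tfrac12\big(d_t(Z_n,\bar Z)-|x_n-\bar x|^2\big)+\int_0^t(S(Z_n),d\bar M)+\int_0^t(S(\bar Z),dM_n-d\bar M).
\]
Both integrals converge uniformly as $n\to\infty$; for the second, integrate by parts, $S(\bar Z)$ being Lipschitz. Fix $Z_0$ near $Z$. By \eqref{hold}, the first term is uniformly as small as we wish when $\bar Z$ is close to $Z$ and $n$ is large. So $I(Z_n)$ is a Cauchy sequence, and $I$ extends continuously. For regular data $\Lambda=\int_0^\cdot(u,\eta')$, and \eqref{vi} is the monotonicity of $A$. It passes to the limit.

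In $c_3)$, \eqref{en} and \eqref{ball} give $\|M\|_A\le C\|M\|_{\mathcal Y}$ on $\mathcal Y_0$, and $\XA$ is complete.
\end{proof}

\begin{remark}
The space $\XA$ does not depend on the point used to normalize $A$. The energy attached to another point $[x_0,y_0]\in A$ is $\sup_td_t(Z_0+(0,M),Z_0-(0,M))$ with $Z_0=(x_0,ty_0)$. By \eqref{hold} it is bounded for $\|M\|_A<1/72$. By symmetry the two norms are equivalent.

Also, if $f(t,u)$ is measurable, uniformly Lipschitz in $u$ and $f(\cdot,0)\in L^1$, then \eqref{lip} and Picard iteration solve $u=S(u_0,M+\int_0^\cdot f(s,u)\,ds)$ uniquely. Adding $\alpha u$ to $f$ covers the $\alpha$-maximal monotone operators of \cite{Ra}.
\end{remark}

For a Banach space $X$ continuously embedded in $H$, not necessarily densely, put $\|y\|_{X^*}=\sup\{(y,z):\|z\|_X\le1\}$ and $\cC(X)=\{M\in C([0,T];X):M(0)=0\}$. Up to its constants, \eqref{H1} is unaffected by our normalization and by adding a multiple of the identity to $A$.

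\begin{corollary}\label{old}
Under \eqref{H1}, $\cC(X)\subset\XA$ continuously. Moreover $\eta$ has bounded variation in $X^*$ for every $u_0\in\DA$ and every $M\in\XA$.
\end{corollary}

\begin{proof}
For regular data, integration of \eqref{H1} gives
\[
r_0\operatorname{Var}_{X^*}(\eta;[0,t])\le\Lambda(t)-(h_0,\eta(t))+\int_0^t(a_1|u|^2+a_2)\,ds .
\]
By $c_1)$, $c_2)$ and lower semicontinuity of the variation, this holds for all data. Now let $u_0=0$, and let $M$ be smooth with values in $X$ and $\sup_t\|M(t)\|_X\le r_0/2$. Since $\frac12|\eta(t)|^2+\Lambda(t)=\int_0^t(M,\eta')$, we obtain
\[
|\eta(t)|^2+\Lambda(t)\le|h_0||\eta(t)|+\int_0^t(a_1|M-\eta|^2+a_2)\,ds .
\]
As $\Lambda\ge0$, Gronwall's lemma bounds $\eta$ and $\Lambda$, hence $I(0,M)$. Apply $c_3)$.
\end{proof}

The solution of \cite[Section 2.2]{Ra} is a limit of strong solutions whose inputs converge in $\cC(X)+\cV$. So it coincides with ours.

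\begin{corollary}\label{fin}
For every maximal monotone $A$ there are finite-dimensional subspaces $E_1\subset E_2\subset\cdots$, with dense union in $H$, such that $\cC(E_m)\subset\XA$ continuously for each $m$.
\end{corollary}

\begin{proof}
The set $D(A)\cup D(A)^\perp$ has dense span and $\XA$ is linear. So it suffices to treat $\cC(\R a)$ for $a\neq0$ in this set. If $a\perp D(A)$, then $\R a\subset A0$ by maximality. Thus $S(0,M)=0$ and $\cE(M)=0$ for $M\in\cV\cap\cC(\R a)$, and $c_3)$ applies. (These directions are also split off in \cite{GPS}.)

If $[a,b]\in A$, every $[x,y]\in A$ satisfies $(y,x)\ge0$ and $(y,x-a)\ge-|b||x-a|$. Therefore
\[
|(y,a)|\le(y,x)+|(y,x-a)|\le2(y,x-a/2)+2|b||x-a| .
\]
This gives \eqref{H1} for $X=\R a$ with $h_0=a/2$, and Corollary \ref{old} applies.
\end{proof}

\subsection{Two examples}

\textbf{The positive cone.} Let $A$ be the normal cone of $\{u\ge0\}$ in $H=L^2(0,1)$. For $M\in\cV$, pointwise in space,
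\[
u_+(t):=S(0,M)(t)=M(t)-\min_{[0,t]}M,\qquad u_-(t):=S(0,-M)(t)=\max_{[0,t]}M-M(t).
\]
Here $\Lambda=0$, so $\cE(M)=2\sup_t(|u_+(t)|^2+|u_-(t)|^2)$. This is comparable to $\int_0^1\sup_tM(t,x)^2dx$. Thus $\XA$ is the space of paths in $L^2(0,1;C[0,T])$ vanishing at $t=0$, a proper subspace of $\cC$. A space $\cC(X)$ that carries every Wiener process must have $X=H$. So no space of that form could play the role of $\XA$ in Section 3.

\medskip\noindent\textbf{Subdifferentials.} If $A=\partial\varphi$, $M'\in L^2$ and $u=S(0,M)$, then $\|u'\|_{L^2}\le\|M'\|_{L^2}$ \cite[Th\'eor\`eme 3.6]{Br}. Integration by parts gives
\[
I(0,M)(t)\le|u(t)||M(t)|+\|M\|_{L^2}\|M'\|_{L^2}.
\]
With \eqref{work} and $\|M\|_\infty^2\le2\|M\|_{L^2}\|M'\|_{L^2}$, this yields $\|M\|_A^2\le C\|M\|_{L^2}\|M'\|_{L^2}$. Summing over the differences $M^{2^{-j-1}}-M^{2^{-j}}$ shows that $\XA$ contains every $M\in\cC$ that is H\"older of some order greater than $1/2$. Forcing terms of this order of time regularity appear in Savar\'e's work on evolution inequalities \cite{Sa}.

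\section{Stochastic evolution equations}

\subsection{Preliminaries}

\textbf{A.} Fix a stochastic basis $(\Omega,\cF,\PP,(\cF_t))$ with the usual properties. All noises start at $0$. For a continuous local martingale $N$ in $H$, $\langle N\rangle$ is the increasing process of $|N|^2$. We use the Burkholder--Davis--Gundy (BDG) inequalities in $H$, in discrete and continuous time \cite{MR}. Constants $c_p,C_p$ depend only on $p$.

By Proposition \ref{space}, $\XA$ is a Borel subset of $\cC$, and its Borel sets are those induced by $\cC$. By $c_1)$, $S(x,M)$ is adapted when $x$ is $\cF_0$-measurable and $M$ is adapted.

\medskip\noindent\textbf{B.} We call a random element $M$ of $\cC$ \emph{sub-Gaussian} if there is a nonnegative trace-class operator $Q$ such that
\begin{equation}\label{sg}
\E\exp\int_0^T(g,dM)\le\exp\Big(\frac12\int_0^T(Qg,g)\,dt\Big)
\end{equation}
for every \emph{deterministic} step function $g:[0,T]\to H$. Equality holds for the Wiener process $W_Q$ with covariance $Q$. By the Cauchy--Schwarz and Jensen inequalities, the class is stable under sums with arbitrary dependence and under conditional expectation with respect to any $\sigma$-field.

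The class contains every fractional Brownian motion in $H$ with index $h\ge1/2$ and trace-class covariance. Indeed, for a real fractional Brownian motion $w$ with $h>1/2$,
\[
\E\Big(\int_0^Tg\,dw\Big)^2=h(2h-1)\iint g(s)g(t)|t-s|^{2h-2}\,ds\,dt\le2hT^{2h-1}\int_0^Tg^2 .
\]

\noindent\textbf{C.} We need Talagrand's comparison theorem (\cite{Ta}; see \cite[Sections 8.5--8.6]{Ve}). Let $(G_i)_{i\ge0}$ be a centred Gaussian sequence and $(X_i)_{i\ge0}$ real random variables, with $X_0=G_0=0$. If $\E\exp s(X_i-X_j)\le\E\exp s(G_i-G_j)$ for all $i,j$ and $s\in\R$, then $\|\sup_i|X_i|\|_{L^p}\le C_p\,\E\sup_i|G_i|$ for $p\ge1$.

For $\ell\in\cC^*$, the variable $\ell(\Pi_nM)$ is the integral of a step function. So \eqref{sg} and Fatou's lemma give $\E\exp\ell(M)\le\E\exp\ell(W_Q)$. Since $\cC$ is separable, a lower semicontinuous seminorm $\mathbf n:\cC\to[0,\infty]$ is a countable supremum of such $\ell$. Hence
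\begin{equation}\label{tal}
\|\mathbf n(M)\|_{L^p}\le C_p\,\E\,\mathbf n(W_Q).
\end{equation}

\subsection{Equations with additive noise}

\begin{lemma}\label{poly}
Let $q\ge1$ and $t_k=kT/n$. Let $N$ be a continuous martingale with $\E\langle N\rangle_T^q<\infty$, and let $x$ be $\cF_0$-measurable. Let $K$ be a random element of $\cV$ such that $K|_{[0,t_{k+1}]}$ is $\cF_{t_k}$-measurable for each $k<n$. Then
\[
\E\sup_td_t\big((x,K+\Pi_nN),(x,K)\big)^q\le C_q\,\E\langle N\rangle_T^q .
\]
\end{lemma}

\begin{proof}
Put $u=S(x,K+\Pi_nN)$ and $v=S(x,K)$. Put $d(t)=2\int_0^t(u-v,d\Pi_nN)$, $d^*=\sup_td(t)$, $\Delta_k=N(t_{k+1})-N(t_k)$ and $R^2=\sum|\Delta_k|^2$. By BDG, $\|R^2\|_{L^q}\le C_q\|\langle N\rangle_T\|_{L^q}$. By \eqref{L1} and \eqref{L2}, $\|u-v\|_\infty^2\le d^*\le nR^2$. In particular $d^*\in L^q$.

Let $u_k=S(x,K+(\Pi_nN)(\cdot\wedge t_k))$. On $[t_k,t_{k+1}]$, \eqref{L1} gives
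\[
|u-u_k|\le|\Delta_k|,\qquad|u_k-v|\le|u(t_k)-v(t_k)|\le\sqrt{d^*}.
\]
The mean value $g_k$ of $u_k-v$ over this interval is $\cF_{t_k}$-measurable, and
\[
d(t_{k+1})-d(t_k)\le2(g_k,\Delta_k)+2|\Delta_k|^2 .
\]
Inside the interval, $d(t)-d(t_k)\le2R\sqrt{d^*}$. Therefore
\[
d^*\le2\max_j\Big|\sum_{k<j}(g_k,\Delta_k)\Big|+2R^2+2R\sqrt{d^*}.
\]
The sum is a martingale whose square function is at most $R\sqrt{d^*}$. BDG and the Cauchy--Schwarz inequality give
\[
\|d^*\|_{L^q}\le C_q\|R^2\|_{L^q}^{1/2}\|d^*\|_{L^q}^{1/2}+2\|R^2\|_{L^q},
\]
and the claim follows.
\end{proof}

\begin{theorem}\label{bdg}
Let $A$ be any maximal monotone operator. Almost every path of a continuous semimartingale in $H$ belongs to $\XA$. For a continuous local martingale $N$, $\Pi_nN\to N$ in $\XA$ in probability, and
\begin{equation}\label{BDG}
c_p\,\E\langle N\rangle_T^{p/2}\le\E\|N\|_A^p\le C_p\,\E\langle N\rangle_T^{p/2},\qquad0<p<\infty .
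\end{equation}
The constants do not depend on $A$, $H$ or $T$.
\end{theorem}

\begin{proof}
The lower bound follows from $\|N\|_A\ge\|N\|_\infty$. Lemma \ref{poly} with $x=0$, $K=0$, applied to $\pm N/\lambda$, gives $\E\,\cE(\Pi_nN/\lambda)^q\le C_q\lambda^{-2q}\E\langle N\rangle_T^q$. By \eqref{ball}, if $\|\Pi_nN\|_A>\lambda$ then $\cE(\Pi_nN/\lambda)>1$ or $\|N\|_\infty>\lambda$. As in Lenglart's domination argument, apply this to $N$ stopped when $\langle N\rangle$ exceeds $\lambda^2$. We get
\[
\PP(\|\Pi_nN\|_A>\lambda)\le\PP(\langle N\rangle_T>\lambda^2)+C_q\lambda^{-2q}\,\E(\langle N\rangle_T\wedge\lambda^2)^q .
\]
Choose $2q>p$ and integrate against $p\lambda^{p-1}d\lambda$:
\begin{equation}\label{BDGn}
\sup_n\E\|\Pi_nN\|_A^p\le C_p\,\E\langle N\rangle_T^{p/2}.
\end{equation}
Lower semicontinuity and Fatou's lemma yield \eqref{BDG}.

For the other assertions on $N$ we may assume, by stopping, that $\langle N\rangle_T$ is bounded. Let $P_m$ be the orthogonal projection onto the space $E_m$ of Corollary \ref{fin}. Then $P_mN\in\XA$, and $\Pi_nP_mN\to P_mN$ in $\XA$ as $n\to\infty$. Also $\E\langle N-P_mN\rangle_T=\E|N(T)-P_mN(T)|^2\to0$. Apply \eqref{BDG} and \eqref{BDGn} to $N-P_mN$. It follows that $N\in\XA$ a.s.\ and that $\Pi_nN\to N$ in probability.

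Finally, a path $V\in\cC$ of bounded variation has $\|V\|_A\le2\sup_\delta\|V^\delta\|_\cV\le2\operatorname{Var}V$. Writing $dV=v\,d|V|$, we see by dominated convergence that $\operatorname{Var}(V-P_mV)\to0$. So $V\in\XA$.
\end{proof}

\begin{theorem}\label{subg}
Let $A$ be any maximal monotone operator, and let $M$ satisfy \eqref{sg}. Then $M\in\XA$ almost surely, and for $p\ge1$
\[
\E\|M\|_A^p+\E\|S(0,M)\|_\infty^p\le C_p(T\Tr Q)^{p/2}.
\]
\end{theorem}

\begin{proof}
The bound on $\|M\|_A$ follows from \eqref{tal} and \eqref{BDG}. Next, \eqref{tal} gives $\E\|M-M^\delta\|_A\le C\,\E\|W_Q-W_Q^\delta\|_A$. The right side tends to $0$ by Theorem \ref{bdg} and dominated convergence. So $M$ lies a.s.\ in the closure of $\cV$.

By \eqref{work}--\eqref{ball} applied to $K^\delta$, every $K\in\XA$ with $\|K\|_A<1/3$ has $\|S(0,K)\|_\infty\le1$. Use this for the operator $A^\lambda=\lambda^{-1}A(\lambda\,\cdot)$, whose solution with input $M/\lambda$ is $S(0,M)/\lambda$. Since the constants do not depend on the operator,
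\[
\PP(\|S(0,M)\|_\infty>\lambda)\le\PP(\|M\|_{A^\lambda}\ge\lambda/3)\le C_q\lambda^{-q}(T\Tr Q)^{q/2}.
\]
Taking $q>p$ and integrating completes the proof.
\end{proof}

For these noises, and for their sums, one null set thus serves for all initial values and all Lipschitz drifts. The initial value and the drift may therefore anticipate the noise. By \eqref{moll}, the solutions with mollified noise converge uniformly, almost surely.

\subsection{Equations with state-dependent diffusion}

Let $W$ be an $(\cF_t)$-Wiener process with reproducing kernel space $U_0$. Let $f$ and $B$ be progressively measurable on $\Omega\times[0,T]\times H$, with values in $H$ and in the Hilbert--Schmidt operators $U_0\to H$. Assume
\begin{equation}\label{coef}
\begin{aligned}
|f(t,u)-f(t,v)|+\|B(t,u)-B(t,v)\|_{HS}&\le L|u-v|,\\
|f(t,0)|+\|B(t,0)\|_{HS}&\le L .
\end{aligned}
\end{equation}
For continuous adapted $u$ put $Y(u)=\int_0^\cdot f(s,u)\,ds+\int_0^\cdot B(s,u)\,dW$. Its paths lie in $\XA$ by Theorem \ref{bdg}.

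\begin{definition}
A \emph{solution} of \eqref{sde} is a continuous adapted process $u$ with $u=S(u_0,M+Y(u))$ almost surely.
\end{definition}

\begin{theorem}\label{ito}
Let $A$ be any maximal monotone operator and assume \eqref{coef}. Let $u_0$ be $\cF_0$-measurable with values in $\DA$. Let $M$ be adapted with paths a.s.\ in $\XA$, for instance the sum of a continuous semimartingale and an adapted sub-Gaussian noise; it need not be independent of $W$. Then \eqref{sde} has a unique solution $u$. If $v$ is the solution starting from $v_0$ and $p\ge2$, then
\[
\E\|u-v\|_\infty^p\le C\,\E|u_0-v_0|^p,\qquad C=C(p,L,T).
\]
If $M$ satisfies \eqref{sg}, then also $\E\|u\|_\infty^p\le C\big(1+\E|u_0|^p+(\Tr Q)^{p/2}\big)$.
\end{theorem}

\begin{proof}
Let $\bar M$ be adapted with paths in $\XA$, let $N$ be a continuous martingale with $\E\langle N\rangle_T^{p/2}<\infty$, and let $x$ be $\cF_0$-measurable. With $\delta=T/n$, the process $K_n=\tau_\delta\bar M^\delta$ satisfies the hypothesis of Lemma \ref{poly}. Moreover $K_n\to\bar M$ and $\Pi_nN\to N$ in $\XA$, in probability. By \eqref{L2}, the continuity of $S$ and Fatou's lemma,
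\[
\E\|S(x,\bar M+N)-S(x,\bar M)\|_\infty^p\le C_p\,\E\langle N\rangle_T^{p/2}.
\]
Put $\Phi_x(u)=S(x,M+Y(u))$ and $z=S(u_0,M)$. Let $u,v$ be continuous and adapted, and let $\sigma\le T$ be a stopping time. Use the last estimate and \eqref{lip}, with $\bar M=M+Y(v)$ and the perturbation $Y(u)-Y(v)$ stopped at $t\wedge\sigma$. Then do the same with $\bar M=M$ and the stopped $Y(u)$. Since $S$ is nonanticipative,
\begin{align}
\E\sup_{s\le t\wedge\sigma}|\Phi_x(u)-\Phi_y(v)|^p&\le C\,\E|x-y|^p+C\,\E\int_0^{t\wedge\sigma}|u-v|^p\,ds,\label{p1}\\
\E\sup_{s\le t\wedge\sigma}|\Phi_{u_0}(u)-z|^p&\le C\,\E\int_0^{t\wedge\sigma}(1+|u|^p)\,ds.\label{p2}
\end{align}

Let $u^0=z$, $u^{j+1}=\Phi_{u_0}(u^j)$ and $\sigma_k=\inf\{t:|z(t)|\ge k\}\wedge T$. With $p=2$ these inequalities give
\[
\E\sup_{s\le\sigma_k}|u^{j+1}-u^j|^2\le C(k)\,(CT)^j/j!\,.
\]
Almost surely $\sigma_k=T$ for large $k$. So $u^j$ converges uniformly a.s., and in mean square up to each $\sigma_k$. By \eqref{p1} the limit is a solution.

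Uniqueness and the first estimate follow from \eqref{p1} and Gronwall's lemma, stopping when $|u-v|$ reaches $k$ and letting $k\to\infty$. The second estimate follows in the same way from \eqref{p2}, \eqref{lip} and Theorem \ref{subg}.
\end{proof}

Under \eqref{H1}, the stochastic solutions of \cite[Sections 3.2--3.3]{Ra} are built from $X$-valued martingales converging in mean square. By \eqref{BDG} these converge in $\XA$, so those solutions coincide with ours.

\section{Optimality}

\subsection{Gaussian noise with stationary increments}

\begin{theorem}\label{gauss}
Let $M$ be a centred Gaussian element of $\cC$ with stationary increments. The following are equivalent:
\begin{enumerate}
\item[a)] $M$ is sub-Gaussian;
\item[b)] $\PP(M\in\XA)=1$ for every maximal monotone operator $A$ on every separable Hilbert space $\widetilde H\supset H$.
\end{enumerate}
If they fail, there is a linear skew-adjoint $A$ on some $\widetilde H$ such that $|S(0,M^\delta)(T)|\to\infty$ in probability as $\delta\to0$.
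\end{theorem}

\begin{proof}
Theorem \ref{subg} shows that a) implies b). Suppose that a) fails. For step functions $g$ vanishing outside $[0,T/2]$, put $v(g)=\E(\int(g,dM))^2$ and $R_g=\int g\otimes g\,dt$, an operator of finite rank.

We first show, by Pietsch's domination argument, that no constant $C$ satisfies $\sum v(g_i)\le C\|\sum R_{g_i}\|$ for all finite families. Suppose one does. The set $\mathcal Q=\{Q\ge0:\Tr Q\le C\}$ is convex and weak-$*$ compact. For convex weights $\lambda_i$, the assumption applied to $\sqrt{\lambda_i}g_i$ gives
\[
\max_{Q\in\mathcal Q}\sum\lambda_i\big(\Tr(QR_{g_i})-v(g_i)\big)\ge0 .
\]
By the minimax theorem and compactness, a single $Q$ satisfies $v(g)\le\Tr(QR_g)$ for all $g$. By stationarity the same holds on $[T/2,T]$. As $M$ is Gaussian, \eqref{sg} then holds with $2Q$, a contradiction.

So for each $k\ge1$ there is a finite family with $\|\sum R_{g_i}\|\le2^{-k}$ and $\sum v(g_i)\ge1$. Joining these families gives a sequence $(g_i)$ with $\sum v(g_i)=\infty$ for which
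\[
V:H\to L^2(\R;\ell^2),\qquad Vx=\big((g_i(\cdot),x)\big)_i ,
\]
is a contraction. Embed $H$ isometrically in $\widetilde H=L^2(\R;\ell^2)\oplus H$ by $x\mapsto(Vx,(1-V^*V)^{1/2}x)$. Let $-A$ generate the unitary group $(\varphi,y)\mapsto(\varphi(\cdot-t),y)$. By Duhamel's formula, the Gaussian vector $X_\delta=S(0,M^\delta)(T)$ satisfies
\[
|X_\delta|^2\ge\sum_i\int_0^{T/2}\Big(\int_0^T\big(g_i(s-r),dM^\delta(s)\big)\Big)^2dr .
\]
Fatou's lemma and stationarity give $\liminf_{\delta\to0}\E|X_\delta|^2\ge\frac T2\sum v(g_i)=\infty$. Diagonalizing the covariance, we get $\E\exp(-|X_\delta|^2/2)\le(1+\E|X_\delta|^2)^{-1/2}\to0$. So $|X_\delta|\to\infty$ in probability, and $M\notin\XA$ a.s.\ by $c_1)$.
\end{proof}

\subsection{Fractional Brownian motion}

Let $H$ be infinite-dimensional, $e\in H$ a unit vector and, for simplicity, $T=1$. Let $w$ be a real fractional Brownian motion on $\R$ with Hurst index $h\in(0,1)$.

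\begin{theorem}\label{fbm}
\leavevmode
\begin{enumerate}
\item[a)] $\PP(we\in\XA)=1$ for each maximal monotone $A$ on $H$ if and only if $h\ge1/2$.
\item[b)] If $h>2/3$, then almost surely $we\in\XA$ for all maximal monotone $A$ simultaneously.
\item[c)] If $h<2/3$, then for almost every path there are a maximal monotone $A$ and $u_0\in\DA$ such that the solutions driven by a sequence of mollifications \eqref{moll} of $we$ are unbounded. In particular $we\notin\XA$.
\end{enumerate}
\end{theorem}

Part b) rests on a deterministic estimate. It bounds the work, for every operator, in terms of the Fourier transform and the local autocorrelations of the input.

\begin{lemma}\label{corr}
Let $0<m\le n$, and let $\xi$ be a bounded measurable real function vanishing outside $[0,n]$. Put
\[
\kappa=\sup_{\lambda,t}\Big|\int_0^t\exp(i\lambda s)\xi(s)\,ds\Big|,\qquad
\gamma(r)=\sup_{0\le b-a\le m}\Big|\int_a^b\xi(s)\xi(s+r)\,ds\Big| .
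\]
Let $u'+Au\ni\xi e$, $u(0)=0$, and $J=\max_t\int_0^t(u,e)\xi\,ds$. Then
\[
J^2\le\Big(\frac{4n\kappa^2}{m}+6\|\gamma\|_{L^1}\Big)J+4\kappa\sqrt{nJ}\,\big(\kappa\|\xi\|_{L^2}+\|\gamma\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
By Yosida approximation we may take $A$ Lipschitz. Replace $\xi$ by $0$ after a time at which the maximum $J$ is attained. This does not increase $\kappa$, $\gamma$ or $\|\xi\|_{L^2}$. Put $u=0$ for $t<0$, solve the equation for all $t>0$, and write $y=Au$. Then $(u,y)\ge0$, and the energy identity gives
\[
|u|^2\le2J,\qquad\int_\R(u,y)\,dt\le J .
\]
For $|l|\le n$ put $\Psi(l)=\int u(t)\xi(t+l)\,dt$ and $R(l)=\int\xi(t)\xi(t+l)\,dt$. Then $(\Psi(0),e)=J$. Only $u|_{[0,2n]}$ enters $\Psi$. So Plancherel's theorem gives, in $L^2(-n,n)$,
\[
\|\Psi\|\le2\kappa\sqrt{nJ},\qquad\|R\|\le\kappa\|\xi\|_{L^2}.
\]

Let $\beta(t,s)=(u(t),y(s))+(u(s),y(t))$. Monotonicity says that $\beta(t,s)\le(u,y)(t)+(u,y)(s)$. Hence $\int\beta(t,t+r)^+dt\le2J$. Integrating the derivative of $(u(t),u(t+r))$ gives, for $|r|\le n$,
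\[
\int_{-\infty}^{2n}\beta(t,t+r)\,dt=(\Psi(r)+\Psi(-r),e)-(u(2n),u(2n+r)).
\]
Since $|\beta|=2\beta^+-\beta$, it follows that
\begin{equation}\label{beta}
\int_{-\infty}^{2n}|\beta(t,t+r)|\,dt\le6J+|\Psi(r)|+|\Psi(-r)| .
\end{equation}

From $\Psi'(l)=-\int u'(t)\xi(t+l)\,dt$ we obtain
\[
\frac d{dl}|\Psi(l)|^2=-2R(l)(\Psi(l),e)+\iint\beta(t,s)\xi(t+l)\xi(s+l)\,dt\,ds .
\]
Choose $l_0\in[0,m]$ with $|\Psi(l_0)|^2\le\|\Psi\|^2/m$ and integrate over $[0,l_0]$. The factor $\int_0^{l_0}\xi(t+l)\xi(s+l)\,dl$ is at most $\gamma(s-t)$ in modulus, and it vanishes unless $t\le n$ and $|s-t|\le n$. By \eqref{beta},
\[
J^2\le|\Psi(0)|^2\le\|\Psi\|^2/m+2\|R\|\|\Psi\|+6J\|\gamma\|_{L^1}+2\|\gamma\|_{L^2}\|\Psi\| .
\]
Inserting the bounds on $\|\Psi\|$ and $\|R\|$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fbm}]
a) For $h\ge1/2$ use Theorem \ref{subg}. For $h<1/2$, $\E w(t)^2/t$ is unbounded near $0$, so \eqref{sg} fails. Apply Theorem \ref{gauss} in the space $\R e$, and identify $\widetilde H$ with $H$ by a unitary map fixing $e$.

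In the rest of the proof $n$ runs through the powers of $2$, and $m=n^{2/3}$. We use the fact that a centred Gaussian polynomial of degree at most $2$ exceeds $t$ times its standard deviation with probability at most $C\exp(-ct)$ \cite[Chapter 6]{Ja}.

\medskip
b) Write $w_n=\Pi_{2n}w-\Pi_nw$. Then $w_n(t)=n^{-h}\int_0^{nt}\xi$, where
\[
\xi=\sum_{k=0}^{n-1}\varepsilon_k\big(1_{[k,k+\frac12)}-1_{[k+\frac12,k+1)}\big),\qquad
\varepsilon_k=n^h\Big(2w\big(\tfrac{2k+1}{2n}\big)-w\big(\tfrac kn\big)-w\big(\tfrac{k+1}n\big)\Big).
\]
The $\varepsilon_k$ form a stationary Gaussian sequence. Its covariance $c(d)$ does not depend on $n$. It is a multiple of a fourth difference of $|d|^{2h}$, so $|c(d)|\le C(1+|d|)^{-2}$.

For a block $\Delta$ of consecutive indices, $\sum_{k\in\Delta}\varepsilon_k\exp(ik\lambda)$ has variance at most $C|\Delta|$. The sum $\sum_{k\in\Delta}\varepsilon_k\varepsilon_{k+d}$ has mean $|\Delta|c(d)$ and, by Wick's formula, variance at most $2|\Delta|\sum_jc(j)^2$. Take a union bound over all blocks, all $d\le n$ and all $\lambda$ in a grid of mesh $n^{-2}$ in $[0,2\pi]$. By the Borel--Cantelli lemma, almost surely all these sums differ from their means by at most $n^{o(1)}|\Delta|^{1/2}$. In particular $\max|\varepsilon_k|\le n^{o(1)}$, so the bound extends from the grid to all $\lambda$.

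For $r\ge0$ and $d=\lfloor r\rfloor$, the integral $\int_k^{k+1}\xi(s)\xi(s+r)\,ds$ is a combination of $\varepsilon_k\varepsilon_{k+d}$ and $\varepsilon_k\varepsilon_{k+d+1}$, terms with an index $\ge n$ being omitted. The coefficients are bounded by $1$ and independent of $k$. Since $\gamma$ is even, almost surely
\[
\kappa+\|\xi\|_{L^2}\le n^{1/2+o(1)},\qquad
\gamma(r)\le n^{o(1)}\big(\sqrt m+m(1+|r|)^{-2}\big)1_{|r|\le n}.
\]
Thus $\|\gamma\|_{L^1}\le n^{4/3+o(1)}$ and $\|\gamma\|_{L^2}\le n^{1+o(1)}$. Lemma \ref{corr} gives
\[
J^2\le n^{4/3+o(1)}J+n^{2+o(1)}\sqrt J,
\]
so $J\le n^{4/3+o(1)}$, uniformly in the operator.

Rescaling time and amplitude preserves the class of maximal monotone operators with $0\in A0$. Hence $\cE(\lambda w_ne)\le\lambda^2n^{4/3-2h+o(1)}$ for all $A$ and $\lambda$. By \eqref{ball},
\[
\sup_A\|w_ne\|_A\le n^{2/3-h+o(1)} .
\]
For $h>2/3$, the series $we=(\Pi_1w)e+\sum_nw_ne$ therefore converges in every $\XA$.

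\medskip
c) We write down a trajectory that grows, and check that it solves a monotone equation.

\emph{Step 1: random estimates.} Fix a smooth probability density $\chi$ with support in $(0,1)$, and put $\rho=\chi*1_{[0,1]}$. Let
\[
\widetilde w(t)=n^hw(t/n),\qquad\zeta=(\chi*\widetilde w)',\qquad\xi(t)=\int_{t-1}^t\zeta=(\rho*\widetilde w)'(t).
\]
The processes $\zeta$ and $\xi$ are smooth, stationary and Gaussian, with laws independent of $n$. Their covariances, and the derivatives of these, are $O((1+|r|)^{2h-2})$. They are square integrable because $h<3/4$. Fix $\phi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and define $a_t\in L^2(\R)$ by $a_t(l)=\phi(l/m)\zeta(t+l)$. Then $(a_t,1_{[-1,0]})=\xi(t)$. With $\psi(l)=\frac d{dl}\phi(l/m)^2$, integration by parts gives
\[
\Gamma(t,s):=(\partial_t+\partial_s)(a_t,a_s)=-\int\psi(l)\zeta(t+l)\zeta(s+l)\,dl .
\]
We have $\int\psi=0$ and $\int\psi^2\le C/m$. So $\Gamma$ and its first derivatives are centred, and their variances are at most $C/m$ by Wick's formula and Young's inequality. Sobolev's inequality on unit squares gives $\E\sup_{[0,n]^2}|\Gamma|^p\le C(p)n^2m^{-p/2}$ for every $p>2$. Also $\E|a_0|^2\le Cm$, and $\int_0^n\xi^2$ has mean proportional to $n$ and variance $O(n)$. By the Borel--Cantelli lemma, almost surely for large $n$,
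\begin{equation}\label{rand}
\sigma:=m^{-1/2}+\sup_{[0,n]^2}|\Gamma|\le n^{-1/3+o(1)},\qquad|a_0|^2\le n^{2/3+o(1)},\qquad\int_0^n\xi^2\ge cn .
\end{equation}

\emph{Step 2: the operator.} Fix such a path and such an $n$, and let $t,s\in[0,n]$. The function
\[
\Theta(t,s)=\Gamma(t,t)+\Gamma(s,s)-2\Gamma(t,s)=-\int\psi(l)\big(\zeta(t+l)-\zeta(s+l)\big)^2dl
\]
satisfies $|\Theta|\le4\sigma\min\{1,(t-s)^2/\epsilon^2\}$ for some $\epsilon>0$, since $\zeta$ is smooth. Normalized translates of a Gaussian function give a smooth curve $\theta_t\in L^2(\R)$ with $(\theta_t,\theta_s)=\exp(-(t-s)^2/\epsilon^2)$. Put $c_t=4\sqrt{n\sigma}\exp(-t/n)\,\theta_t$. Using $1-\exp(-z)\ge\frac12\min\{1,z\}$, we find
\begin{equation}\label{clock}
(\partial_t+\partial_s)(c_t,c_s)=-\tfrac2n(c_t,c_s),\qquad|c_t|^2\ge2n\sigma,\qquad|c_t-c_s|^2\ge\tfrac n2|\Theta(t,s)| .
\end{equation}
Let $\bar\xi$ be smooth with compact support, equal to $\xi$ on $[0,n]$, and such that $\int_{-\infty}^0\bar\xi^2\le1$. Define $b_t\in L^2(0,\infty)$ by $b_t(l)=\bar\xi(t-l)$. Then $(\partial_t+\partial_s)(b_t,b_s)=\xi(t)\xi(s)$.

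For $\mu>0$ define, in $H_n=L^2(\R)\oplus L^2(0,\infty)\oplus L^2(\R)$,
\[
e_n=(1_{[-1,0]},0,0),\qquad u_t=(\mu a_t,\sqrt{2\mu}\,b_t,\mu c_t),\qquad y_t=\xi(t)e_n-\frac{du_t}{dt}.
\]
Since $(u_t,e_n)=\mu\xi(t)$,
\[
(u_t,y_s)+(u_s,y_t)=2\mu\xi(t)\xi(s)-(\partial_t+\partial_s)(u_t,u_s)=\mu^2\Big(\frac2n(c_t,c_s)-\Gamma(t,s)\Big).
\]
By \eqref{clock}, $(u_t,y_t)\ge0$ and
\[
(u_t-u_s,y_t-y_s)=\mu^2\Big(\frac1n|c_t-c_s|^2-\frac12\Theta(t,s)\Big)\ge0 .
\]
So $\{[u_t,y_t]:0\le t\le n\}\cup\{[0,0]\}$ is monotone. For any maximal monotone extension of this set, $u$ solves the equation with forcing $\xi e_n$.

\emph{Step 3: growth.} The function $U(t)=n^{-h}u_{nt}$ solves on $[0,1]$ an equation with a rescaled operator $A_n$, where $0\in A_n0$. Its forcing is the derivative of $\int\rho(r)w(t-r/n)\,dr\,e_n$. Put $w^{[n]}=\int\rho(r)\tau_{r/n}w\,dr$. The derivative of $w^{[n]}e_n$ differs from this forcing only on $[0,2/n]$, and by at most $C\sup_{[-2/n,0]}|w|$ in $L^1$. So $|S_{A_n}(U(0),w^{[n]}e_n)(1)-U(1)|\to0$ by \eqref{L1}. By \eqref{rand},
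\[
|U(0)|^2\le n^{-2h}\big(\mu^2n^{2/3+o(1)}+2\mu\big),\qquad|U(1)|^2\ge2c\mu n^{1-2h}.
\]
Because $h<2/3$, we can take $\mu=n^\vartheta$ with $2h-1<\vartheta<h-\frac13$. Then $|U(0)|\to0$ and $|U(1)|\to\infty$.

We thus obtain $n_k\to\infty$ and $x_k\in D(A_{n_k})$ with $|x_k|\le1$ and $|S_{A_{n_k}}(x_k,w^{[n_k]}e_{n_k})(1)|\ge2^k$. On $\bigoplus_{k\ge1}H_{n_k}$ put
\[
A=\bigoplus_k2^{-k/2}A_{n_k}(2^{k/2}\,\cdot),\qquad\bar e=(2^{-k/2}e_{n_k})_k,\qquad u_0=(2^{-k/2}x_k)_k .
\]
The resolvent of each summand fixes $0$, so $A$ is maximal monotone and $u_0\in\DA$. The equation decouples, so $|S(u_0,w^{[n_k]}\bar e)(1)|\ge2^{k/2}$. Since $|\bar e|=1$, a unitary map carries this example to $(H,e)$.
\end{proof}

\begin{remark}
Since $\XA$ is linear, part b) extends to fractional Brownian motions with finitely many components. Part c) with $h=1/2$ shows that the null set in Theorem \ref{bdg} must depend on $A$, even for one scalar Brownian motion. At $h=2/3$ part a) applies, but we do not know whether the conclusion of b) holds.
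\end{remark}

\end{document}
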